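# Fully Dynamic Ultrametric Fitting with Vertex Updates in Polylogarithmic Update Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a fully dynamic algorithm that fits an ultrametric, that is, a hierarchical clustering with heights, to pairwise distances while points are inserted and deleted. For every fixed $p\in[1,\infty)$, it maintains an explicit tree whose $\ell_p$ error is within a constant factor of the optimum. Its amortized update time is polylogarithmic in the number of points and in the number of levels, even against a white-box adversary.

With two distinct distances this is vertex-dynamic correlation clustering, which Braverman et al. recently solved. For $p=1$ it is hierarchical correlation clustering with nested layers, and for $p=2$ it is least-squares numerical taxonomy. The main new tools are a counting lemma that bounds how often clean neighborhoods can change, and a local rule that makes the clusters of different levels nested.

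## 1 Introduction

Correlation clustering [BBC04] asks for the partition of a set that contradicts the fewest "similar" and "dissimilar" labels. When similarity is graded, the natural output is a hierarchy with one partition for each threshold. Finding the best hierarchy amounts to finding the ultrametric $U$ closest to the given distances $D$. Cavalli-Sforza and Edwards [CE67] posed this problem in 1967 for the $\ell_2$ norm.

The $\ell_\infty$ problem can be solved exactly [FKW95]. For $\ell_1$, Cohen-Addad, Das, Kipouridis, Parotsidis and Thorup [CDK+21] gave the first constant factor, and An, Kao, Lee and Lee [AKLL25] reduced it to $25.79$. Both algorithms round a large linear program. For $1<p<\infty$, the best published factor we know of is $O((\log n\log\log n)^{1/p})$, due to Ailon and Charikar [AC11]. Streaming algorithms appear in [CDKP25].

Much more is known for a single level. The best static ratio is slightly below $4/3$ [AK26], and ratio $1.485+\varepsilon$ is attainable in sublinear time [CCL+25] and under edge updates [CCL+26]. Vertex updates are harder, since one update creates or removes a whole row of the input. They were first handled with random deletions [CLMP24, DMM25]. Braverman, Dharangutte, Fan, Wang, Xie and Zhou [BDF+26] then allowed arbitrary deletions, with a constant ratio and polylogarithmic amortized update time.

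**Vertex updates for a whole hierarchy.** Running the algorithm of [BDF+26] at every threshold does not give a hierarchy. There may be polynomially many thresholds, and the resulting partitions need not be nested. This leaves the following question.

> *Can a constant-factor approximation of the entire hierarchy be maintained in polylogarithmic time per vertex update?*

### 1.1 Our Contributions

We show that it can, in every fixed $\ell_p$ norm. Our model is that of [BDF+26], with each adjacency list sorted by distance (see Section 3.1).

**Theorem 1.** *Fix $p\in[1,\infty)$. Consider $\mathrm{poly}(n)$ insertions and deletions of points, with at most $n$ points present at a time and distances in $\{1,\dots,W\}$. A randomized algorithm maintains a tree representing an ultrametric $U$ with*
$$\|U-D\|_p\le C_p\cdot\min_{U'\text{ ultrametric}}\|U'-D\|_p$$
*in $\mathrm{poly}(\log n,\log W)$ amortized update time, where $C_p$ depends only on $p$. With probability at least $1-1/n$, both guarantees hold throughout. This remains true if each update is chosen by an adversary who sees the algorithm's state and past random bits.*

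The case $W=2$ is the main theorem of [BDF+26]. We know of no earlier dynamic constant-factor algorithm whose ratio and update time are this insensitive to the number of levels, for any finite $p$.

**Corollary 2.** *The same approximation can be computed in $n\cdot\mathrm{poly}(\log nW)$ time from the sorted lists of a static instance. If no lists are provided, it can be maintained in $n\cdot\mathrm{poly}(\log nW)$ amortized time per update.*

The constant $C_p$ is very large, and we do not optimize it. We do not treat general tree metrics, because their reduction to ultrametrics [ABF+99] changes the order of the lists.

Several ingredients come from earlier work.

- Dense and sparse points come from sparse-dense decompositions [CLM+21, AW22].
- Notifying random neighbors comes from [CLMP24].
- From [BDF+26] we take lazy rebuilding, informing nearby points when a cluster forms, and tolerating stale singletons as long as sampling shows that many are truly sparse.
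- Clustering each level first and reconciling the levels afterwards is the plan of [CDK+21].

## 2 Technical Overview

**Anchors and debts.** A clean cluster is represented by an *anchor*, a slowly shrinking set of points that can serve at many levels. When a point is examined, it chooses by sampling which anchor to hold at each level. For the levels at which it holds none, it records a *debt*, determined by the sizes of its neighborhoods there.

Deletions can make a debt avoidable without our noticing. We therefore bucket the points by debt, sample each bucket, and accept a new examination only when it halves the debt. Eventually half of every bucket has an essentially unavoidable debt, so the total debt is at most a constant times the optimum.

**Paying for the work.** Sometimes a point must be re-examined even though its debt may rise. Such events could feed each other indefinitely. We allow them only when a low-degree neighborhood has really changed by a constant fraction through insertions or deletions. Lemma 7.1 shows that the input permits only logarithmically many such changes per update and size.

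**Making the levels nested.** Suppose a small cluster exists at low levels, but higher up its two halves belong to different large clusters. Whether to split it depends on sizes and heights, and either fixed rule can be arbitrarily bad.

We let each anchor publish a forecast of the anchors that most of its points will hold. Each point then solves a small covering problem: it gives up some of its levels, or pays for disagreeing with the forecasts. The tree follows majorities of the points that do not pay. No decision depends on the tree itself, so changes do not cascade.

**From levels to $\ell_p$.** Most errors of a point are charged to a constant fraction of a cluster containing it. A maximal inequality shows that such charging preserves $p$-th moments.

## 3 Preliminaries

### 3.1 The Problem Description and the Model

The current set $V$ has symmetric distances $D(u,v)\in\{1,\dots,W\}$ for $u\ne v$, and $D(u,u)=0$. We do not assume the triangle inequality. An ultrametric satisfies $U(u,w)\le\max\{U(u,v),U(v,w)\}$. We write $\mathrm{OPT}=\min_U\sum_{\{u,v\}}|U(u,v)-D(u,v)|^p$.

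Initially $V$ is empty. An update inserts a new point with its distances, or deletes a point. The *list* of $u$ consists of $u$ followed by the points at distance less than $W$, in nondecreasing order of distance. The lists are maintained externally. The algorithm can read the length of a list, its $i$-th entry, or any distance in unit time. For $W=2$ this is the adjacency list model. Arithmetic, including $p$-th powers, takes unit time.

The output is a rooted tree with labeled edges, and $U(u,v)$ is the largest label on the path from $u$ to $v$. Dynamic trees [ST83] return this value in polylogarithmic time.

**Notation.** A *level* is an integer $\tau\in[1,W-1]$. Let $N_\tau(u)=\{v:D(u,v)\le\tau\}$ and $n_\tau(u)=|N_\tau(u)|$. Fix
$$\varepsilon=10^{-5},\qquad \kappa=\varepsilon/3,\qquad \mathcal S=\{\lceil(1+\varepsilon)^i\rceil:i\ge0\}\cap[1,n].$$
The symbol $\lesssim$ hides factors depending only on $p$, and $\tilde O$ hides factors $\mathrm{poly}(\log nW)$.

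Clamp and round an optimal ultrametric to obtain $U^*$ with values in $\{1,\dots,W\}$. This at most doubles each error. Let $C_\tau(u)=\{v:U^*(u,v)\le\tau\}$. Then $|D(u,v)-U^*(u,v)|$ is the number of levels with $v\in N_\tau(u)\triangle C_\tau(u)$. The clusters of an ultrametric, including the singletons, form a laminar family.

A point $u$ is *dense at $\tau$* if, for $N=N_\tau(u)$, all but $\varepsilon|N|$ points $x\in N$ satisfy $|N_\tau(x)\triangle N|\le\varepsilon|N|$.

**Tests.** The test "$q\ge(\alpha,\alpha')s$" passes if $q\ge\alpha's$ and fails if $q<\alpha s$. In our tests, $q$ counts members of a set of size at most $s$ from which we can sample. By Hoeffding's inequality, $\Lambda=\Theta(\log nW)$ fresh samples decide a test at all levels at once, with any inverse-polynomial failure probability. We use one sample for all levels, so the outcome is monotone in $\tau$ whenever $q$ is. Until Section 7.3 we assume that all sampling succeeds.

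### 3.2 Technical Tools

A *family* $Y$ assigns a set $Y(\tau)\subseteq V$ to each level. A *load* is a function $\varphi(u,\tau)\ge0$. Define
$$\langle Y\rangle=\sum_u|\{\tau:u\in Y(\tau)\}|^p,\qquad \mathrm{mass}(\varphi)=\sum_u\int_0^\infty|\{\tau:\varphi(u,\tau)\ge x\}|^p\,dx .$$
Both are subadditive up to a factor $2^p$, under unions and pointwise maxima respectively. Also $\mathrm{mass}(c\varphi)=c\cdot\mathrm{mass}(\varphi)$.

Fix a laminar family containing all singletons. The *shadow* of a set $Y$ is the union of the members $L$ with $|L\cap Y|\ge\kappa|L|$. Let $M\varphi(u,\tau)$ be the largest $x$ such that $u$ is in the shadow of $\{v:\varphi(v,\tau)\ge x\}$. The following is a form of the Fefferman–Stein inequality [FS71].

**Lemma 3.1.** *Replacing each $Y(\tau)$ by its shadow multiplies $\langle Y\rangle$ by at most $(p/\kappa)^p$. Hence $\mathrm{mass}(M\varphi)\lesssim\mathrm{mass}(\varphi)$.*

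*Proof.* Let $f(u)$ and $g(u)$ count the levels at which $u$ is in $Y(\tau)$ and in its shadow. Let $h(y)$ be the largest average of $g^{p-1}$ over a member containing $y$. Doob's maximal inequality gives $\|h\|_q\le p\|g^{p-1}\|_q$ for $q=p/(p-1)$.

Each shadow is a disjoint union of maximal members $L$, and each of them satisfies $\sum_{L}g^{p-1}\le\kappa^{-1}\sum_{L\cap Y(\tau)}h$. Summing over these members and over levels gives
$$\|g\|_p^p\le\kappa^{-1}\sum_yf(y)h(y)\le(p/\kappa)\|f\|_p\|g\|_p^{p-1}.$$
For the second claim, apply the first to each family $\{\varphi\ge x\}$. ∎

We write $Y^*,M^*$ when the laminar family is that of $U^*$, and $Y^\dagger,M^\dagger$ when it is that of our output $U$.

**Lemma 3.2.** *Let $\varphi$ be an integer load, and let $t_j(u)$ count the levels with $\varphi(u,\tau)\in(2^{j-1},2^j]$. Then $\mathrm{mass}(\varphi)\lesssim\sum_u\sum_{j\ge0}2^jt_j(u)^p$.*

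*Proof.* The term of $u$ is at most $\sum_j2^j(\sum_{k\ge0}t_{j+k})^p$. By Minkowski's inequality, its $p$-th root is at most $\sum_{k\ge0}2^{-k/p}(\sum_j2^jt_j^p)^{1/p}$. ∎

Define two loads, each zero unless the stated condition holds:

- $\beta(u,\tau)=|N_\tau(u)\cup C_\tau(u)|$ if $|N_\tau(u)\triangle C_\tau(u)|>\kappa|C_\tau(u)|$;
- $\gamma(u,\tau)=n_\tau(u)$ if $u$ is not dense at $\tau$.

**Lemma 3.3.** $\mathrm{mass}(\beta)\lesssim\mathrm{OPT}$ *and* $\mathrm{mass}(\gamma)\lesssim\mathrm{OPT}$.

*Proof.* Fix $u$ and consider the $t_j$ levels with $\beta\in(2^{j-1},2^j]$. The sets $N_\tau(u)\cup C_\tau(u)$ grow with $\tau$, so at these levels they all lie in one set of at most $2^j$ points. At each such level, $N_\tau(u)\triangle C_\tau(u)$ has at least $\kappa2^j/4$ points. Let $v$ lie in this difference at $\ell_{v,j}$ of these levels. Hölder's inequality gives $\sum_v\ell_{v,j}^p\ge(\kappa/4)^p2^jt_j^p$. Since $\sum_j\ell_{v,j}\le|D(u,v)-U^*(u,v)|$, Lemma 3.2 proves the first claim.

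For the second, we show $\gamma\le2M^*\beta$. This is clear where $\beta>0$. Suppose $\beta(u,\tau)=0$ and put $C=C_\tau(u)$, so that $(1-\kappa)|C|\le n_\tau(u)\le2|C|$. If at least $\kappa|C|$ points of $C$ have $\beta>0$, then $M^*\beta(u,\tau)\ge|C|$.

Otherwise, all but $2\kappa|C|$ points $x\in N_\tau(u)$ lie in $C$ and have $\beta=0$. They satisfy $|N_\tau(x)\triangle N_\tau(u)|\le2\kappa|C|$. As $2\kappa|C|\le\varepsilon n_\tau(u)$, the point $u$ is dense. ∎

## 4 Ultrametric Fitting with an Anchored Labeling

This section is static. It defines the structure that we maintain and proves that it yields a good tree.

### 4.1 Labelings and Routings

Each *anchor* $a$ has a *size* $s_a\in\mathcal S$ and a *base* $E_a\subseteq V$ with $|E_a|\le s_a$. At each level, a point *holds* at most one anchor. Let $H_a(\tau)$ be the set of points holding $a$ at $\tau$. A *holder* of $a$ is a point that holds it at some level.

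Each point has a *record* $r_u(\tau)\ge1$, nondecreasing in $\tau$. Put $\rho(u,\tau)=r_u(\tau)$ if $u$ holds nothing at $\tau$, and $\rho(u,\tau)=0$ otherwise. The *debt* of $u$ is its term in $\mathrm{mass}(\rho)$.

Given a level $\tau$ and a nonempty set $C$, call $u\in C$ *cheap* if $|N_\tau(u)\triangle C|\le\kappa|C|$ and $\rho(u,\tau)\le\kappa|C|$. Call $C$ *regular* if all but $\kappa|C|$ of its points are cheap.

**Definition 1 (anchored labeling).** These data form an anchored labeling if the following hold.

- **(A1)** Anchors of equal size have disjoint bases. A point is a holder of at most one anchor of each size. Anchor $a$ has at most $4s_a$ holders.
- **(A2)** If $u\in H_a(\tau)$, then $n_\tau(u)\ge s_a/2$ and $s_a/2\le r_u(\tau)\le3s_a$.
- **(A3)** If $C$ is regular at $\tau$, then all its cheap points hold the same anchor $a$ at $\tau$. Moreover $s_a/2\le|C|\le2s_a$, and at least $0.95s_a$ points of $E_a$ are cheap points of $C$.
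- **(A4)** $\mathrm{mass}(\rho)\le16\,\mathrm{mass}(\gamma)$.

The next definition leaves slack between "if" and "only if", which will allow lazy maintenance.

**Definition 2 (routing).** A routing consists of the following.

- **(R1) Healthy levels.** Each anchor $b$ has a set $T_b$ of levels. It contains $\tau$ if $|H_b(\tau)\cap E_b|\ge0.95s_b$, and only if this count is at least $0.93s_b$.
- **(R2) Forecasts.** The *entry level* $e(u,b)\in\{1,\dots,W\}$ minimizes the number of $\tau\in T_b$ at which exactly one of "$e(u,b)\le\tau$" and "$u\in H_b(\tau)$" is true. It equals $W$ for non-holders. Let $H'_b(\tau)=\{u:e(u,b)\le\tau\}$. Each pair of anchors has a threshold $e(a,b)$, and $a$ *expects $b$ at $\tau$* when $e(a,b)\le\tau$. This happens if $|H'_b(\tau)\cap E_a|\ge0.7s_a$, and only if this count is at least $0.6s_a$.
- **(R3) Plans.** A *plan* for $u$ is a set $G$ of levels at which $u$ holds an anchor. Under this plan, $u$ *pays for $b$ at $\tau\in T_b$* in two cases:
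  - $u\in H_b(\tau)$ and $\tau\notin G$;
  - $u$ holds some $a$ at a level $\tau_0\in G$ with $\tau_0\le\tau$, and exactly one of "$a$ expects $b$ at $\tau$" and "$u\in H_b(\tau)$" is true.

  The *price* is $\sum_bs_bt_b^p$, where $t_b$ counts the levels at which $u$ pays for $b$. Each point has a plan whose price is at most $2^p+1$ times the minimum. Let $Y_b(\tau)$ be the set of points paying for $b$ at $\tau$.
- **(R4) Open levels.** Only levels of $T_b$ can be *open* for $b$. Such a level is open if $|Y_b(\tau)|\le\varepsilon s_b$, and only if $|Y_b(\tau)|\le2\varepsilon s_b$. At an open level, the points of $H_b(\tau)\setminus Y_b(\tau)$ are *settled at $b$*.
- **(R5) Routes.** Each anchor $a$ has a partial function $g_a$ from levels to anchors. We have $g_a(\tau)=b$ if at least $0.7s_a$ points of $E_a$ are settled at $b$ at level $\tau$, and only if at least $0.6s_a$ are.

**The tree.** The vertices of the tree are the points, a root, and one *segment* for each maximal interval of open levels of an anchor.

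- For a point, let $\tau$ be the first level at which it is settled, say at $b$.
- For a segment of $a$, let $\tau$ be the first level above the segment at which $g_a$ is defined, and let $b=g_a(\tau)$.

In both cases the parent is the segment of $b$ containing $\tau$, and the edge has label $\tau$. If there is no such $\tau$, the parent is the root and the label is $W$.

Equivalently, each point follows an *itinerary* of pairs (anchor, open level). It starts where the point is first settled. The successor of $(a,\tau_0)$ is $(g_a(\tau),\tau)$ for the first $\tau>\tau_0$ at which $g_a$ is defined. This agrees with the tree because (R1), (R4) and (R5) give $g_a(\tau)=a$ at every open level of $a$.

Let $P_b(\tau)$ be the set of points whose itinerary contains $(b,\tau)$. It is empty unless $\tau$ is open for $b$. The cluster of $u$ in $U$ at level $\tau$ is $P_a(\tau_0)$, where $(a,\tau_0)$ is its last pair with $\tau_0\le\tau$. If there is no such pair, the cluster is $\{u\}$.

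### 4.2 Approximation Analysis

**Theorem 3.** *For every anchored labeling and routing, $\|U-D\|_p^p\lesssim\mathrm{OPT}$.*

Let $\varphi=\max(\beta,\rho)$. By Lemma 3.3 and (A4), $\mathrm{mass}(\varphi)\lesssim\mathrm{OPT}$.

For each regular level-$\tau$ cluster $C$ of $U^*$, set $O_a(\tau)=C$, where $a$ is the anchor given by (A3). No anchor receives two clusters at one level, since each contains $0.95s_a$ points of its base. Set $O_a(\tau)=\emptyset$ for all other pairs, and put $Z_a(\tau)=H_a(\tau)\triangle O_a(\tau)$.

#### The labels are close to the optimum

**Lemma 4.1.** *Unless $u$ is a cheap point of a regular cluster $C_\tau(u)$, we have $|C_\tau(u)|\le M^*\varphi(u,\tau)/\kappa$. Moreover, $\sum_as_a\langle Z_a\rangle\lesssim\mathrm{OPT}$.*

*Proof.* A point of $C=C_\tau(u)$ that is not cheap has $\varphi>\kappa|C|$. If $C$ is not regular, it has more than $\kappa|C|$ such points. This proves the first claim.

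If $u\in Z_a(\tau)$, then the first claim applies to $u$ by (A3). Using (A2), (A3) and $n_\tau(u)\le\max(\beta,2|C|)$, we get $s_a\le4M^*\varphi(u,\tau)/\kappa$.

Let $F_u(x)$ count the levels at which $4M^*\varphi(u,\tau)/\kappa\ge x$. At each level, $u$ lies in at most two sets $Z_a(\tau)$. So anchors with size in $[2^j,2^{j+1})$ contribute at most $2^{j+1}(2F_u(2^j))^p$ for this $u$. The sum over $j$ is $\lesssim\int F_u^p$, and Lemma 3.1 finishes the proof. ∎

#### The price of the plans

**Lemma 4.2.** $\sum_bs_b\langle Y_b\rangle\lesssim\mathrm{OPT}$.

*Proof.* The left side is the total price. By (R3), it suffices to exhibit plans of small total price.

We first compare $H'_b$ with $H_b$. The nonempty sets $O_b(\tau)$ intersect pairwise, so they increase with $\tau$. Let $O'_b(\tau)=\bigcup_{\tau'\le\tau}O_b(\tau')$. We claim that
$$H_b(\tau)\triangle O'_b(\tau)\subseteq Z_b(\tau)^*\qquad\text{for }\tau\in T_b .$$
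If $O_b(\tau)\neq\emptyset$, then $O'_b(\tau)=O_b(\tau)$ and the claim is clear. Otherwise $Z_b(\tau)=H_b(\tau)$. The set $O'_b(\tau)$ is then empty, or it is a cluster of $U^*$ of size at most $2s_b$ with at least $0.88s_b$ points in $H_b(\tau)$. This proves the claim.

Membership of a point in $O'_b(\tau)$ is a threshold function of $\tau$. By the minimality in (R2), each point therefore lies in $H_b\triangle H'_b$ at no more levels of $T_b$ than it lies in $Z_b^*$. Define $Z'_b(\tau)=Z_b(\tau)\cup(H_b(\tau)\triangle H'_b(\tau))$ on $T_b$, and let it be empty elsewhere. Lemma 3.1 gives $\langle Z'_b\rangle\lesssim\langle Z_b\rangle$.

Give $u$ the plan consisting of the levels $\tau$ with $u\in H_a(\tau)\cap O_a(\tau)$ for some $a$. We show that if $u$ pays for $b$ at $\tau$, then $u\in Z'_b(\tau)^*$.

In the first case of (R3), $u\in Z_b(\tau)$. In the second case, let $C_0=O_a(\tau_0)$, which contains $u$, and assume $u\notin Z_b(\tau)$. Since $\tau_0\le\tau$, the cluster $C_0$ is contained in $O_b(\tau)$ if $u\in H_b(\tau)$, and is disjoint from it otherwise. There are two possibilities.

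- Anchor $a$ expects $b$, and $C_0$ is disjoint from $O_b(\tau)$. Then at least $0.55s_a$ points of $C_0$ lie in $H'_b(\tau)\setminus O_b(\tau)$.
- Anchor $a$ does not expect $b$, and $C_0\subseteq O_b(\tau)$. Then at least $0.25s_a$ points of $C_0$ lie in $O_b(\tau)\setminus H'_b(\tau)$.

These points belong to $Z'_b(\tau)$, and $|C_0|\le2s_a$, so $u$ is in the shadow. By Lemmas 3.1 and 4.1, the total price of these plans is $\lesssim\mathrm{OPT}$. ∎

#### The clusters of the tree

For an open level $\tau$ of $b$, the *core* of $(b,\tau)$ is the set of points of $E_b\cap P_b(\tau)$ that are settled at $b$ at level $\tau$.

**Lemma 4.3.** *If $\tau$ is open for $b$, then $H_b(\tau)\triangle P_b(\tau)\subseteq Y_b(\tau)^\dagger$. Moreover $|P_b(\tau)|\le5s_b$, and the core has at least $0.9s_b$ points.*

*Proof.* We use induction on $\tau$. Write $Y=Y_b(\tau)$. Call an open pair $(a,\tau_0)$ with $\tau_0<\tau$ *heavy* if $Y$ contains at least a $1/100$ fraction of $P_a(\tau_0)$. By induction, a pair that is not heavy has fewer than $0.05s_a$ core points in $Y$.

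Rule (R3) gives the following fact.

> (∗) If $w\notin Y$ is settled at $a$ at a level $\tau_0\le\tau$, then $w\in H_b(\tau)$ if and only if $a$ expects $b$ at $\tau$.

Consider a point $u\notin Y$ whose itinerary has no heavy pair. We show that $u\in P_b(\tau)$ if and only if $u\in H_b(\tau)$. This is immediate if its itinerary has no pair below $\tau$. Otherwise, let $(a_1,\tau_1),\dots,(a_k,\tau_k)$ be these pairs.

By (∗), $u\in H_b(\tau)$ if and only if $a_1$ expects $b$ at $\tau$. For $i<k$, at least $0.6s_{a_i}$ points of $E_{a_i}$ are settled at $a_{i+1}$ at level $\tau_{i+1}$. At most $0.1s_{a_i}$ points of $E_{a_i}$ are outside the core of $(a_i,\tau_i)$. So some $w\notin Y$ is settled at both pairs. By (∗), $a_i$ and $a_{i+1}$ agree on whether they expect $b$ at $\tau$.

If $a_k$ expects $b$, then by (∗) its core points outside $Y$ are settled at $b$. There are at least $0.85s_{a_k}$ of them, so $g_{a_k}(\tau)=b$. If $a_k$ does not expect $b$, then no core point is settled at $b$ at level $\tau$, so $g_{a_k}(\tau)\neq b$. Since $u\in P_b(\tau)$ exactly when $g_{a_k}(\tau)=b$, the equivalence follows.

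Thus $H_b(\tau)\triangle P_b(\tau)$ is covered by $Y$ and the sets of heavy pairs. This proves the first claim. Those sets form a laminar family, so their union has at most $100|Y|$ points. Hence
$$|H_b(\tau)\triangle P_b(\tau)|\le202\varepsilon s_b\le0.01s_b .$$
The two remaining claims follow from (A1), (R1) and (R4). ∎

**Lemma 4.4.** *Let $X_b=Z_b\cup(H_b\triangle P_b)$. Let $\nu(u,\tau)$ be the largest $s_b$ with $u\in X_b(\tau)$, or $0$ if there is none. Then $\mathrm{mass}(\nu)\lesssim\mathrm{OPT}$.*

*Proof.* We first show that $\langle X_b\rangle\lesssim\langle Z_b\rangle+\langle Y_b\rangle$. Open levels are covered by Lemmas 4.3 and 3.1. At levels outside $T_b$, both $O_b$ and $P_b$ are empty, so $X_b=Z_b$.

Suppose $t$ levels of $T_b$ are not open. They contribute at most $4s_bt^p$ to $\langle H_b\triangle P_b\rangle$. By (R3), a non-holder of $b$ that pays for $b$ at some level also pays at all higher levels of $T_b$.

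Let $R$ consist of the holders of $b$ and the $\lceil\varepsilon s_b\rceil$ non-holders that start paying earliest, or all paying non-holders if there are fewer. Then $|R|\le5s_b$, and at each of the $t$ levels at least $\varepsilon s_b$ points of $R$ pay. Hölder's inequality gives $s_bt^p\lesssim\langle Y_b\rangle$, as required. By Lemmas 4.1 and 4.2, $\sum_bs_b\langle X_b\rangle\lesssim\mathrm{OPT}$.

Now fix $u$ and a size $s$. We claim that $u$ ever lies in $X_b(\tau)$ for only $O(1)$ anchors $b$ of size $s$. It holds at most one of them. The sets $O_b(\tau)$ that contain $u$ form a chain, and so do the sets $P_b(\tau)$. Each such set has at most $5s$ points and contains at least $0.9s$ points of $E_b$. The bases are disjoint, which proves the claim.

Each dyadic range contains $O(1)$ sizes of $\mathcal S$. So Lemma 3.2 gives $\mathrm{mass}(\nu)\lesssim\sum_bs_b\langle X_b\rangle$. ∎

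#### Finalizing the proof of Theorem 3

Call $u$ *fine at $\tau$* if $u\in O_b(\tau)\cap P_b(\tau)$ for some $b$. Two fine points share a level-$\tau$ cluster in $U$ if and only if they do in $U^*$. For a point that is not fine, let $\psi(u,\tau)$ be the larger of the sizes of its two level-$\tau$ clusters. Let $\psi=0$ for fine points.

We bound $\psi$ when $u$ is not fine.

- If $C_\tau(u)$ is not regular, its size is at most $M^*\varphi/\kappa$ by Lemma 4.1.
- If $C_\tau(u)=O_b(\tau)$, then $u\in O_b(\tau)\setminus P_b(\tau)\subseteq X_b(\tau)$, so its size is at most $2\nu$.
- If the cluster of $u$ in $U$ is some $P_b(\tau)$, then $u\in P_b(\tau)\setminus O_b(\tau)\subseteq X_b(\tau)$, so its size is at most $5\nu$.
- Otherwise that cluster is $\{u\}$, or it is $P_a(\tau_0)$ with $\tau_0<\tau$.

In the last case, each core point $w$ of $(a,\tau_0)$ has $r_w(\tau)\ge s_a/2$ and lies in no set $P_b(\tau)$. If $w$ holds nothing at $\tau$, then $\varphi(w,\tau)\ge s_a/2$. If it holds $b$, then $\nu(w,\tau)\ge s_b\ge s_a/6$. Hence the cluster has size at most $30M^\dagger\max(\varphi,\nu)$ at $(u,\tau)$.

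Lemmas 3.1 and 4.4 now give $\mathrm{mass}(\psi)\lesssim\mathrm{OPT}$.

Let $F_u(x)=|\{\tau:\psi(u,\tau)\ge x\}|$. Let $k(u,v)$ be the size of the smallest cluster of $U$ or $U^*$ containing $u$ and $v$. At a level where the two hierarchies disagree on $\{u,v\}$, one of the two points is not fine, and it has $\psi\ge k(u,v)$. Therefore
$$|U(u,v)-U^*(u,v)|\le F_u(k(u,v))+F_v(k(u,v)).$$
For fixed $u$, at most $2k$ points $v$ have $k(u,v)\le k$. So
$$\sum_vF_u(k(u,v))^p\le\sum_{j\ge1}F_u(j/2)^p\le2\int_0^\infty F_u^p .$$
Thus $\|U-U^*\|_p^p\lesssim\mathrm{mass}(\psi)\lesssim\mathrm{OPT}$, and the triangle inequality completes the proof. ∎

## 5 The Algorithm

### 5.1 Maintaining the Labeling

Each anchor $a$ also stores a *birth level* $\tau_a$. Larger anchors have higher *priority*, and ties are broken by order of creation. After creation, a base only loses points. Each point stores the anchors whose bases contain it.

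We keep a queue of points that must be examined. An anchor $a$ is *discarded*, and its holders are queued, as soon as either of the following happens:

1. its base has lost at least $\varepsilon s_a$ points since its creation;
2. $s_a$ distinct points inserted after its creation have held it.

**Algorithm 1 (update).**

1. Queue an inserted point. Remove a deleted point from all structures.
2. While the queue is nonempty, remove a point, examine it, and adopt the result.
3. Points of positive debt are kept in buckets $[2^j,2^{j+1})$ by debt. Probe $\Lambda$ random points of each nonempty bucket. As soon as a probe creates an anchor or adopts an examination, go back to step 2.
4. Repair the routing.

**Algorithm 2 (examine $u$).** This computes a proposed record and proposed labels.

1. Let $r_u(\tau)$ be the least power of two that is at least $n_\tau(u)$.
2. For each $j\le\lceil\log_2n\rceil$, sample $\Lambda$ of the first $2^j$ entries of the list of $u$, or of the whole list if it is shorter. The *candidates* are the anchors whose bases contain a sampled point.
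3. A candidate $a$ is *visible at $\tau$* if $\tau\ge\tau_a$ and the test $|N_\tau(u)\cap E_a|\ge(0.5,0.6)s_a$ passes.
4. Let $a$ be the visible candidate of highest priority at $\tau$. Then $u$ holds $a$ at $\tau$ if $n_\tau(u)\le1.02s_a$ and both of these tests pass:
$$|N_\tau(u)\cap E_a|\ge(0.98,0.99)s_a,\qquad|\{x\in E_a:n_\tau(x)\le2s_a\}|\ge(0.98,0.99)s_a .$$

With high probability, every anchor whose base contains half of some $N_\tau(u)$ is a candidate. All conditions are monotone in $\tau$. Hence $u$ holds each anchor on an interval of levels, and the examination takes $\tilde O(1)$ time.

**Algorithm 3 (adopt an examination of $u$).** Replace the record and labels of $u$. For each anchor $a$ that $u$ now holds, do the following.

1. Let $\tau^+$ be the highest level at which $u$ holds $a$.
2. Sample $\Lambda$ points $w\in N_{\tau^+}(u)$ and *notify* each of them.
3. Unless $w$ is already queued, test whether at least $(0.09,0.1)s_a$ points of $E_a\cap N_{\tau^+}(w)$ were inserted after its last adopted examination. If so, queue $w$.

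Discards caused by the adoption are carried out after these notifications.

For a set $B$ of size $s$, call $x\in B$ *$\theta$-central at $\sigma$* if $|B\setminus N_\sigma(x)|\le\theta s$ and $n_\sigma(x)\le(1+\theta)s$.

**Algorithm 4 (probe $u$).** For each $s\in\mathcal S$ not exceeding the length of the list of $u$, let $B$ be its first $s$ entries and do the following.

1. Sample $B$ to find anchors of size $s$ whose bases meet it. Skip $s$ if one of them passes the test $|E_a\cap B|\ge(1-26\varepsilon,1-25\varepsilon)s$.
2. Search for a level $\sigma$ at which at least $(1-4\varepsilon)s$ points of $B$ are $4\varepsilon$-central. The search must succeed if some level has at least $(1-2\varepsilon)s$ points that are $3\varepsilon$-central. Skip $s$ if it fails.
3. Otherwise create an anchor $a$ of size $s$, as follows, and end the probe.
   - Test each point of $B$, obtaining a set $K$ that contains all $4\varepsilon$-central points and only $5\varepsilon$-central points at $\sigma$.
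   - Queue all points of $K$. Also queue all holders of each anchor $b$ with $s_b\le s$ and $|E_b\cap B|\ge s/2$.
   - Set $E_a=K$, *transferring* points out of other bases of size $s$ where necessary.
   - Let $\mathrm{far}_a(\tau)$ count the ordered pairs of $K$ at distance more than $\tau$. Let $\tau_a$ be the first level at which the test $\mathrm{far}_a(\tau)\ge(60\varepsilon,70\varepsilon)s^2$ fails. Level $\sigma$ is one such level.

If no anchor is created, examine $u$ and adopt the result if it at least halves the debt of $u$.

For step 2, sample $\Lambda$ points of $B$. For each, a further sample gives an interval of levels that contains those where it is $3\varepsilon$-central and is contained in those where it is $4\varepsilon$-central. Accept a level covered by a $1-3\varepsilon$ fraction of these intervals. A probe thus takes $\tilde O(1)$ time, plus $\tilde O(s)$ if it creates an anchor of size $s$.

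### 5.2 Maintaining the Routing

A point is *touched* if, in this update, it was inserted, was deleted, adopted an examination, or joined or left a base. The steps below touch further points.

Each anchor has a separate counter for each of steps 1, 3, 5 and 6. At the start of such a step, every touched point increments the counters of the anchors whose bases it belongs to or has just left. In step 5 it instead increments those of the anchors it pays for under its old or new plan. An anchor $a$ is *due* if it is new or its counter has reached $\varepsilon s_a/8$. Recomputation resets the counter.

**Algorithm 5 (repair the routing).**

1. Recompute $T_b$ for each due $b$, and touch its holders.
2. Recompute the entry levels of touched points.
3. Recompute the forecasts $e(a,\cdot)$ for each due $a$, and touch its holders.
4. Recompute the plans of touched points.
5. Recompute the open levels of each $b$ that is due or was handled in step 1, and touch its holders.
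6. Recompute $g_a$ for each due $a$. Then reset the parent edges of touched points, and of the segments of anchors handled in steps 5 and 6.

An anchor recomputes an item from exact counts, using the midpoint of the two thresholds in Definition 2. In steps 1, 5 and 6 it sweeps the levels. It begins a new block whenever the relevant points have passed $\varepsilon s_a/8$ breakpoints since the start of the current block. The whole block uses the decision made at its first level.

To compute a plan for $u$, split the levels into intervals on which all conditions in (R3) are constant. Give each interval $I$ a variable $x_I\in[0,1]$, representing the fraction of $I$ that lies in the plan. Each level of $I$ is charged for $b$ the largest applicable quantity:

- $1-x_I$, for the first case of (R3);
- $x_{I_0}$, for the second case with $\tau_0\in I_0$.

The price becomes a convex function of $x$, and its minimum is at most the least price of a plan. Minimize it within additive error $2^{-p-1}$ by the ellipsoid method [GLS88], and keep the intervals with $x_I\ge1/2$. Rounding at most doubles every charge. Prices are $0$ or at least $1$, so (R3) holds.

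## 6 Correctness of the Labeling and the Routing

Here "examination" means an adopted examination. We consider the state at the end of an update.

### 6.1 Correctness of Each Anchor

**Lemma 6.1.** *(A1) and (A2) hold. The bound on holders is valid at all times.*

*Proof.* Transfers keep bases of equal size disjoint. If one examination gave $u$ two anchors of size $s$, the larger of the two neighborhoods would have at least $1.96s$ points, which step 4 of Algorithm 2 forbids. Property (A2) follows from the same step, because the base has since lost fewer than $\varepsilon s_a$ points.

At most $s_a$ holders were inserted after the creation of $a$. Among the other current holders, let $v$ hold $a$ at the highest level $\tau$. All of them were present when $v$ was examined. At that time, at most $0.02s_a$ base points had $n_\tau>2s_a$. So each of these holders was within distance $\tau$ of at least $0.95s_a$ base points with $n_\tau\le2s_a$. Double counting bounds their number by $2s_a^2/(0.95s_a)\le3s_a$. ∎

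**Lemma 6.2.** *With high probability the following holds for all $u,a,\tau$. Suppose the last examination of $u$ precedes the creation of $a$, and $|N_\tau(u)\cap H_a(\tau)|\ge s_a/2$. Then fewer than $0.1s_a$ points of $E_a\cap N_\tau(u)$ were inserted after that examination.*

*Proof.* Consider the adoptions in which a point within distance $\tau$ of $u$ takes $a$ at level $\tau$. Each draws $\Lambda$ fresh samples from a set of at most $1.02s_a$ points that contains $u$. The first $\lceil s_a/2\rceil$ of these adoptions all miss $u$ with probability at most $e^{-\Lambda/3}$. By a union bound, we may assume that $u$ was notified with some $\tau^+\ge\tau$.

Bases only shrink. So if the conclusion failed, this notification would have queued $u$, and $u$ would have been examined after the creation of $a$. ∎

**Lemma 6.3.** *(A3) holds.*

*Proof.* Let $C$ be regular at $\tau$, and put $c=|C|$. Consider its most recently examined cheap point. All cheap points were present at that examination, so its neighborhood then had at least $(1-2\kappa)c$ points. Its record thus exceeds $\kappa c$. Being cheap, it holds an anchor at $\tau$, and that anchor has size at least $(1-2\kappa)c/1.02\ge0.98c$.

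Let $a$ have the highest priority among anchors held at $\tau$ by cheap points, and let $s=s_a\ge0.98c$. Let $Q$ be the set of cheap points of $C$ in $E_a$. A cheap point holding $a$ at $\tau$ has at least $(0.98-\varepsilon)s$ neighbors in $E_a$. Hence $|Q|\ge(0.98-\varepsilon)s-2\kappa c$, and every cheap $u$ satisfies
$$|N_\tau(u)\cap Q|\ge0.97s .$$
This gives the size bounds of (A3). It remains to show that every cheap $u$ holds $a$ at $\tau$.

*Case I: $u$ was examined after the creation of $a$.* Its record is at least $0.97s>\kappa c$, so it holds some $b$ at $\tau$, with $s_b\le s$. Its neighborhood then had at most $1.02s$ points, so $a$ was a candidate and was visible at $\tau$. Hence the priority of $b$ is at least that of $a$, and $b=a$.

All of $Q$ was queued when $a$ was created, so Case I gives $Q\subseteq H_a(\tau)$.

*Case II: $u$ was last examined before the creation of $a$.* By Lemma 6.2, at least $0.87s$ points of $N_\tau(u)\cap Q$ were present at that examination. So again $u$ holds some $b$ at $\tau$, with $s_b\le s$.

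At most $0.04s_b$ points of its neighborhood then lay outside $E_b$, and $E_b$ has since lost fewer than $\varepsilon s_b$ points. Thus at least $0.8s$ points of $Q$ lay in $E_b$ when $a$ was created. That creation queued $u$, which contradicts the assumption of this case. ∎

### 6.2 Correctness of the Debts

**Lemma 6.4.** *If a probe of $u$ creates no anchor, then the examination it computes gives $u$ an anchor at every level where $u$ is dense.*

*Proof.* Let $u$ be dense at $\tau$, and put $N=N_\tau(u)$. Let $s$ be the largest size in $\mathcal S$ not exceeding $|N|$, so $|N|\le(1+\varepsilon)s$. Let $B\subseteq N$ be the first $s$ entries of the list.

Call $x\in N$ *good* if $|N_\tau(x)\triangle N|\le\varepsilon|N|$. At most $2\varepsilon s$ points of $N$ are not good, and the good points of $B$ are $3\varepsilon$-central at $\tau$. So the search in step 2 would succeed, and $s$ must have been skipped in step 1. Thus some anchor $a$ of size $s$ has $|E_a\cap B|\ge(1-26\varepsilon)s$.

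At most $5\varepsilon s^2$ ordered pairs of $B$ have distance more than $\tau$. Therefore $\mathrm{far}_a(\tau)\le57\varepsilon s^2$, which implies $\tau_a\le\tau$. So $a$ is a candidate and is visible at $\tau$.

Let $b$ be the visible candidate of highest priority, so $s_b\ge s$. At least $0.49s_b$ good points lie in $N\cap E_b$. Each has at most $2\varepsilon s_b$ neighbors outside $N$. Since $\tau\ge\tau_b$,
$$0.49s_b\,\bigl(|E_b\setminus N|-2\varepsilon s_b\bigr)\le\mathrm{far}_b(\tau)\le70\varepsilon s_b^2 .$$
Hence $|E_b\setminus N|\le145\varepsilon s_b$. As $|E_b|\ge(1-5\varepsilon)s_b$, the set $E_b\cap N$ contains at least $(1-152\varepsilon)s_b\ge0.99s_b$ good points. Each of them has $n_\tau\le2s_b$, and $|N|\le1.02s_b$. So $u$ holds $b$ at $\tau$. ∎

**Lemma 6.5.** *(A4) holds with high probability.*

*Proof.* Let $c(u)$ be the debt of $u$, and let $c^\circ(u)$ be its term in $\mathrm{mass}(2\gamma)$. By Lemma 6.4, probing a point with $c(u)\ge2c^\circ(u)$ creates an anchor or adopts an examination.

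The last round of probes did neither. So with high probability, at least half of each bucket has $c^\circ(u)>c(u)/2$. Debts within a bucket differ by a factor of at most two. Therefore $\sum_uc(u)\le8\sum_uc^\circ(u)=16\,\mathrm{mass}(\gamma)$. ∎

### 6.3 Correctness of the Routing

**Lemma 6.6.** *Algorithm 5 maintains a routing and its tree.*

*Proof.* Each count used by an anchor $a$ differs from the true count by less than $\varepsilon s_a/4$. Half of this error comes from the blocks, and half from points touched since the last recomputation. This is within the slack of Definition 2.

The data of a point are recomputed whenever its own labels, or the data of an anchor it holds, change. There are two further dependencies. The plan of a holder of $a$ depends on $T_b$ if $a$ expects $b$. Also, a segment of $a$ may point to a segment of $b$.

In both cases, at least $0.6s_a$ points of $E_a$ were holders of $b$ when the relevant item of $a$ was computed. If $b$ is discarded, or its relevant item is recomputed, then each of these points is touched now or was touched in the meantime. So $a$ becomes due, and the dependent data are recomputed in the same update. ∎

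## 7 Analysis of Time Efficiency

Consider the first $m$ updates. Time $t$ refers to the instance after update $t$.

### 7.1 Amortizing the Changes of the Labeling

Fix a size $s$. A *churn event* of a point $v$ consists of times $t<t'$ at which $v$ is present, a level $\tau$, and at least $\varepsilon s$ points $x$ with $D(v,x)\le\tau$. It must be of one of two types.

- *Deletion type:* each $x$ is present at $t$, has $n_\tau(x)\le2s$ at $t$, and is absent at $t'$.
- *Insertion type:* each $x$ is absent at $t$, is present at $t'$, and has $n_\tau(x)\le2s$ at $t'$.

**Lemma 7.1.** *Consider a collection of churn events in which the open intervals $(t,t')$ of any one point are disjoint. It contains $O(m\log(2m)/\varepsilon)$ events.*

*Proof.* The two types are exchanged by reversing time, so consider the deletion type. Let $v$ be inserted at time $i(v)$. An event of $v$ has *class* $k$ if $2^k\le t-i(v)+1<2^{k+1}$.

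Set aside the last event of each point in each class. This removes $O(m\log(2m))$ events. Each remaining event of class $k$ also satisfies $t'-i(v)+1<2^{k+1}$. Let it charge $1/(\varepsilon s)$ to each of its points $x$.

Fix $k$ and a point $x$ deleted at time $z$. An event of class $k$ that charges $x$ has $t<z\le t'$. The two class inequalities then give
$$i(v)\le z-2^k<t<z .$$
So every point that charges $x$ in this class is present at the start time of every such event.

Take the charging event of highest level $\tau$. At its start time, all the charging points lie in $N_\tau(x)$, which has at most $2s$ points. Each of them charges $x$ only once. So $x$ receives at most $2/\varepsilon$ per class. ∎

**Lemma 7.2.** *The total size of all anchors created is $\tilde O(m)$.*

*Proof.* Fix a size $s$.

*Transfers.* Suppose $x$ is transferred from $E_a$ to a new base $K\subseteq B$, found at level $\sigma$. Let $a$ have been created at time $t$, with level $\sigma_0$ and initial base $K_0$. Step 1 of the probe did not skip $s$, so $|E_a\cap B|<(1-25\varepsilon)s$.

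Suppose $\sigma_0\le\sigma$. Then at least $(1-10\varepsilon)s$ points of $E_a$ lie in $N_\sigma(x)$, and at most $10\varepsilon s$ points of $N_\sigma(x)$ lie outside $B$. This is a contradiction, so $\sigma<\sigma_0$.

The set $K\cap N_\sigma(x)$ has at least $(1-9\varepsilon)s$ points. Those present at time $t$ were then in $N_{\sigma_0}(x)$, which had at most $14\varepsilon s$ points outside $K_0$. If fewer than $\varepsilon s$ of them were inserted after $t$, then at least $(1-25\varepsilon)s$ of them lie in $E_a$. This is again a contradiction.

So the transfer gives an insertion-type event of $x$, spanning two consecutive placements of $x$ in bases of size $s$. By Lemma 7.1 there are $\tilde O(m)$ transfers.

*Discards of the first kind.* Each uses at least $\varepsilon s$ transfers or deletions of base points. Their total size is therefore $\tilde O(m)$.

*Discards of the second kind.* Their total size is at most the number of pairs $(w,a)$ such that $w$ was inserted after the creation of $a$ and ever holds $a$. Fix $w$, and order these anchors by when $w$ first holds them. Suppose consecutive anchors $a,a'$ are first held at times $t\le t'$ and levels $\tau,\tau'$.

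Both anchors existed when $w$ was inserted, so their bases are contained in two disjoint sets of points older than $w$. If $\tau'\le\tau$, then at time $t$ the set $N_\tau(w)$ contained $0.98s$ points of each set. This is impossible, so $\tau'>\tau$.

Consequently, at most $0.04s$ of the points of $E_a\cap N_\tau(w)$ from time $t$ survive to time $t'$. At least $0.92s$ of the deleted ones had $n_\tau\le2s$ at time $t$. This is a deletion-type event of $w$. By Lemma 7.1 there are $\tilde O(m)$ pairs.

*Conclusion.* A creation places at least $s/2$ points in a base. Each placement is a transfer, the first placement of that point at size $s$, or the first since a discard released it. Each kind occurs $\tilde O(m)$ times. Summing over the $O(\log n)$ sizes proves the lemma. ∎

**Lemma 7.3.** *Steps 1–3 of Algorithm 1 take $\tilde O(m)$ time in total, and they touch $\tilde O(m)$ points.*

*Proof.* The creation or discard of an anchor of size $s$ queues $\tilde O(s)$ points, by Lemma 6.1 and the disjointness of bases. By Lemma 7.2, these total $\tilde O(m)$.

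Suppose a notification for $a$ queues $w$. At most $0.02s_a$ base points have $n_{\tau^+}>2s_a$. So at least $0.07s_a$ points witness an insertion-type event of $w$, running from its last adopted examination to the present. These intervals are disjoint, and Lemma 7.1 bounds the number of such queueings by $\tilde O(m)$.

Every other adoption at least halves a debt. A positive debt lies in $[1,2nW^p]$. So a point has $\tilde O(1)$ such adoptions after each time it is queued.

There are $\tilde O(1)$ buckets, so a round of probes costs $\tilde O(1)$ apart from creations. Every round except the last of an update ends with a creation or an adoption. ∎

### 7.2 Amortizing the Changes of the Routing

**Lemma 7.4.** *Algorithm 5 takes $\tilde O(m)$ time in total.*

*Proof.* By (A1) and (R2), an anchor ever expects at most one anchor of each size in a given state. So a point pays for $\tilde O(1)$ anchors.

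A point that pays for $b$ is a holder of $b$, or a holder of an anchor $a$ that expects $b$. In the latter case, at least $0.6s_a$ points of $E_a$ are holders of $b$. Bases of equal size are disjoint, so the sizes of all such anchors $a$ sum to $\tilde O(s_b)$. Hence $\tilde O(s_b)$ points pay for $b$.

We now follow the steps in order. If the relevant points have $\tilde O(1)$ breakpoints each, then a sweep for $a$ takes $\tilde O(s_a)$ time and produces $\tilde O(1)$ blocks. It follows that all stored data of a point or an anchor have size $\tilde O(1)$. In particular, each convex program has $\tilde O(1)$ variables and is solved in $\tilde O(1)$ time.

A recomputation for $a$ touches at most $4s_a$ points. It is charged to the creation of $a$ or to $\varepsilon s_a/8$ counter increments, and each touched point causes $\tilde O(1)$ increments. So each of the six steps multiplies the total number of touches by at most $\tilde O(1)$. Points touched in one step affect only later steps. Lemmas 7.2 and 7.3 complete the proof. ∎

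### 7.3 Robustness and Proof of the Main Results

*Proof of Theorem 1.* Every test draws fresh samples after its input is fixed. The same holds for each round of probes and each notification. Their failure bounds, including that of Lemma 6.2, therefore hold conditionally on the entire past. As in [BDF+26], this covers a white-box adversary.

Apart from these sampling guarantees, all our arguments are deterministic and apply to any update sequence. Up to the first failure, Lemmas 7.3 and 7.4 bound the work by $\tilde O(m)$. So only $\mathrm{poly}(n,W)$ sampling events need to be considered. With a large enough constant in $\Lambda$, none fails with probability at least $1-1/n$.

On that event, Section 6 gives an anchored labeling and a routing after every update. Theorem 3 gives the approximation, and Lemmas 7.3 and 7.4 give the update time. ∎

*Proof of Corollary 2.* For a static instance, queue all points and run steps 2–4 of Algorithm 1 once. No proof above requires the algorithm to run between consecutive insertions, so this takes $\tilde O(n)$ time. If the lists are not provided, store them in balanced search trees. This costs $O(n\log n)$ time per update and $O(\log n)$ time per access. ∎
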